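# Near-unimodality of the $h^*$-vectors of alcoved polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alcoved polytopes of type $A$ include order polytopes and positroid polytopes, and it is open whether their $h^*$-vectors are unimodal. We prove a near-unimodality theorem for every alcoved polytope of large dimension $d$. Apart from its first $\delta d$ entries, the $h^*$-vector strictly increases up to a window of width $O(\sqrt d)$ around its mean and strictly decreases afterwards. Inside the window it has boundedly many peaks, and its entries agree up to a bounded factor. For posets whose maximal chains have nearly equal lengths, the window contains at most one peak.

## 1. Introduction

Let $n=d+1$ and $V=\mathbb R^n/\mathbb R(1,\dots,1)$, with lattice the image of $\mathbb Z^n$. The hyperplanes $x_i-x_j\in\mathbb Z$ cut $V$ into unimodular simplices called *alcoves*. An *alcoved polytope* is a convex union of finitely many alcoves [LP]. Its Ehrhart series has the form
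$$\sum_{t\ge0}\#\{\text{lattice points of }tP\}\,z^t=\frac{h_0+h_1z+\dots+h_sz^s}{(1-z)^{d+1}},\qquad h_s\neq0 .$$
The numerator $h^*(z)$ is the *$h^*$-polynomial*. Bullock and Jiang [BJ] compute it from a shelling of the alcoves. We study the shape of its coefficients.

Sinn and Sjöberg [SS] ask whether $(h_k)$ is always unimodal. For order polytopes this is the unimodality form of Neggers' conjecture [N], whose real-rootedness form is false [B1, Ste]. For positroid polytopes it is a case of a conjecture of De Loera, Haws and Köppe [DHK].

Unimodality is known for graded posets [RW, B2], for Gorenstein and nearly Gorenstein alcoved polytopes [BR, HM], and for matroids of rank two [Fu]. In general, the entries decrease from index $\lfloor(d+1)/2\rfloor$ on [A]. A regular unimodular flag triangulation does not by itself force unimodality [Fe].

Write $\mu=\sum kh_k/\sum h_k$ for the mean. Our main result is the following.

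**Theorem 1.1.** *For every $\delta\in(0,1)$ there is a constant $C$ such that, for every alcoved polytope of dimension $d\ge C$, the entries $h_k$ with $\delta d\le k\le s$ have these properties.*

1. *$h_k<h_{k+1}$ if $k\le\mu-C\sqrt d$, and $h_k>h_{k+1}$ if $k\ge\mu+C\sqrt d$.*
2. *They form at most $C$ monotone runs.*
3. *$h_j\ge C^{-1}\min(h_i,h_k)$ whenever $i\le j\le k$.*

This does not settle unimodality. The first $\delta d$ entries are excluded, and in general we do not show that the window has a single peak. It does give all but $o(d)$ of the conjectured inequalities for every poset and every positroid. We know of no earlier result of this kind.

The main step holds at every depth of both tails, including the first $\delta d$ entries.

**Theorem 1.2.** *There is an absolute constant $D$ with the following property. For every $\alpha>0$ there is $K$ such that every alcoved polytope satisfies*
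$$\sum_{k\ge x+D\sqrt n}h_k\le\alpha\sum_{k\ge x}h_k\qquad\text{for all }x\ge\mu+K\sqrt n,$$
$$\sum_{k\le x-D\sqrt n}h_k\le\alpha\sum_{k\le x}h_k\qquad\text{for all }x\le\mu-K\sqrt n.$$

We compare $h^*(z)$ near $z=1$ with an integral over the cone on $P$ after its facets have been moved. This integral is log-concave, which controls $(h_k)$ within any fixed multiple of $\sqrt d$ of the mean. Bisecting $P$ into smaller alcoved polytopes carries this control into the tails. A local decomposition of the shelling then passes from sums to single coefficients.

### 1.1. Organization

Section 2 recalls alcoves, descents and the analytic tools. Section 3 proves a law of large numbers for the way a random alcove meets the boundary. Section 4 moves the facets, and Section 5 proves Theorem 1.2. Section 6 proves Theorem 1.1. Section 7 closes the window for nearly graded posets.

## 2. Preliminaries

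### 2.1. Alcoves

Assume $n\ge3$ and view $I=\mathbb Z/n$ as a cycle. An *affine root* is a function $x_i-x_j+c$ with $i\ne j$ and $c\in\mathbb Z$. The barycentric coordinates $\beta_i=\beta_i^A$ of an alcove $A$ are affine roots, labeled by $i\in I$ compatibly with the affine Weyl group. *Wall $i$* of $A$ is its facet $\beta_i=0$. We use four standard facts.

- **(A1)** An affine root that is nonnegative on $A$ is a sum $\beta_i+\beta_{i+1}+\dots+\beta_{i+m-1}$. We call $m$ its *height* at $A$.
- **(A2)** The neighbor $As_i$ across wall $i$ has coordinates $-\beta_i$ and $\beta_{i\pm1}+\beta_i$ in positions $i$ and $i\pm1$. Its other coordinates are those of $A$.
- **(A3)** Let $J\subsetneq I$ have maximal arcs $C_1,\dots,C_m$, and let $A_J$ be the face of $A$ where $\beta_i=0$ for all $i\in J$. The roots vanishing on $A_J$ are, up to sign, the sums over subarcs of the $C_j$. The alcoves containing $A_J$ are the $Au_1\cdots u_m$ with $u_j\in\langle s_i:i\in C_j\rangle$.
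- **(A4)** The arrangement induced on a flat is again of type $A$. So a face of an alcoved polytope is an alcoved polytope of lower rank.

We identify an alcoved polytope $Q$ with its set of alcoves. The symbols $\mathbb P$ and $\mathbb E$ refer to a uniformly random alcove $A\in Q$. For a facet $F$ of $Q$, let $f_F$ be the affine root that vanishes on $F$ and is nonnegative on $Q$. Wall $i$ of $A$ is a *boundary wall* if it lies on a facet of $Q$. Otherwise $As_i\in Q$.

Let $Q_J(A)$ be the set of alcoves of $Q$ containing $A_J$. For fixed $J$ these sets partition $Q$.

**Lemma 2.1.** *In the notation of (A3), $Q_J(A)\cong\prod_jQ_{C_j}(A)$. The function $\beta_i$ depends only on those factors for which $C_j$ contains $i$ or a neighbor of $i$.*

*Proof.* An alcove containing $A_J$ lies in $Q$ exactly when it satisfies the facet inequalities that vanish on $A_J$. Each of these belongs to one arc $C_j$, and its sign depends only on $u_j$. The second claim follows from (A2). ∎

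### 2.2. Descents

Fix a base alcove $B$, **not necessarily in $Q$**. Put $\epsilon_i(A)=1$ if $\beta_i^A\le0$ on $B$, and call $i$ a *descent* of $A$. Otherwise put $\epsilon_i(A)=-1$. Define the sign $\epsilon_F$ of a facet from $f_F$ in the same way. Write
$$\Sigma=\sum_i\epsilon_i=2\operatorname{des}-n,\qquad \xi=\frac{\operatorname{des}-\mathbb E\operatorname{des}}{\sqrt n}.$$
In type $A$, the main theorem of [BJ] says that **if $B\in P$, then $h_k$ is the number of alcoves of $P$ with $k$ descents.**

Crossing a wall changes $\operatorname{des}$ by at most $1$. Indeed, by (A2), crossing a non-descent $i$ creates the descent $i$, and can otherwise only remove descents at $i\pm1$. In particular $h_k>0$ for $0\le k\le s$.

### 2.3. Analytic tools

We use these classical results.

- Marginals of log-concave functions are log-concave (Prékopa).
- Increasing events in independent variables are positively correlated (Harris).
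- A closed halfspace containing the centroid of a convex body contains at least $1/e$ of its volume (Grünbaum).
- For a $d$-dimensional convex body $Q$ and affine $\beta$, the function $y\mapsto\operatorname{vol}(Q\cap\{\beta\le y\})^{1/d}$ is concave for $y\ge\min_Q\beta$ (Brunn–Minkowski).

We also need one cluster expansion.

**Lemma 2.2.** *Give each proper arc $C\subsetneq I$ a real weight with $|w_C|\le\gamma^{|C|}$, where $\gamma\le1/40$. Let $\Xi=\sum_{J\subsetneq I}\prod_Cw_C$, with the product over the maximal arcs of $J$. Then*
$$\log\Xi=\sum_i\Big(w_i-\tfrac12w_i^2+w_{i,i+1}-w_iw_{i+1}\Big)+O(n\gamma^3).$$

*Proof.* Write $C'\not\sim C$ if the two arcs meet or are adjacent. By the theorem of Kotecký and Preiss [KP], suppose complex weights satisfy $\sum_{C'\not\sim C}|w_{C'}|e^{|C'|}\le|C|$ for all $C$. Then $\log\Xi$ is analytic in the weights and $|\log\Xi|\le n$.

At most $(j+2)|C|$ arcs of length $j$ satisfy $C'\not\sim C$, so the condition holds when $|w_C|\le20^{-|C|}$. Replace $w_C$ by $\lambda^{|C|}w_C$, and apply Cauchy's estimate on $|\lambda|\le1/(20\gamma)$. The displayed sum is the Taylor polynomial of degree two, evaluated at $\lambda=1$. ∎

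## 3. Walls on the boundary

Homogenize $V$ with a coordinate $x_0$, so that affine roots become linear forms. The cones over the alcoves tile $\{x_0>0\}$. On each cone $x_0=\sum_i\beta_i$, and we normalize Lebesgue measure to be $d\beta$. For real numbers $a_F$ indexed by the facets of $Q$, put
$$Z(a)=\frac1{|Q|}\int_{\{x_0>0,\ f_F\ge a_F\text{ for all }F\}}e^{-x_0}.$$
Then $Z(0)=1$, and $Z$ is log-concave by Prékopa's theorem.

Let $\lambda_F$ be the probability that $A$ has a wall on $F$, and write $\mathbb E[\,\cdot\mid F]$ for conditioning on this event. Let $Y_a(A)$ be the sum of $a_F$ over the facets carrying a wall of $A$.

The next lemma is a form of Minkowski's second inequality. Its counting step follows Kahn and Saks [KS].

**Lemma 3.1.** *We have $\operatorname{Var}Y_a\le4\sum_F\lambda_Fa_F^2$. Consequently, for every function $f$ on $Q$ with $|f|\le1$,*
$$\sum_F\lambda_F\,\big|\mathbb E[f\mid F]-\mathbb Ef\big|\le2\sqrt n. \tag{1}$$

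*Proof.* First let $a\ge0$, and let $m_F$ be the height of $f_F$ at $A$. Under the weight $e^{-x_0}$, the coordinates on each cone are independent standard exponential variables. By (A1) and Harris' inequality, as $t\downarrow0$,
$$\mathbb E\,e^{-tY_a}\ \ge\ Z(ta)\ \ge\ \mathbb E\Big[e^{-tY_a}\Big(1-\frac{t^2}2\sum_{m_F=2}a_F^2\Big)\Big]+O_{Q,a}(t^3).$$
So the right derivative of $Z(ta)$ at $0$ is $-\mathbb EY_a$, and log-concavity gives $Z(ta)\le e^{-t\mathbb EY_a}$. Comparing terms of order $t^2$ yields
$$\operatorname{Var}Y_a\le\sum_F\mathbb P(m_F=2)\,a_F^2 .$$

Suppose $f_F=\beta_i+\beta_{i+1}$. Walls $i$ and $i+1$ cannot both be boundary walls, since $F$ has codimension one. Crossing a non-boundary one gives an alcove of $Q$ with a wall on $F$. Each such alcove arises at most twice, so $\mathbb P(m_F=2)\le2\lambda_F$.

For general $a$, splitting into positive and negative parts costs another factor $2$. Finally, the left side of (1) equals $\operatorname{Cov}(f,Y_a)$ for suitable $a_F=\pm1$, and $\sum\lambda_F\le n$. ∎

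Six alcoves surround the ridge $A_{\{i,i+1\}}$. Either $6$, $3$, $2$ or $1$ of them lie in $Q$, and the ridge then lies on $0$, $1$, $2$ or $2$ facets of $Q$, respectively.

**Definition 3.2.** The *type* of the ridge is this number of alcoves together with the multiset of signs of these facets. A *local sum* is a function $U=\sum_{i\in I}u_i$ on $Q$ such that:

- $u_i$ is bounded by an absolute constant and is determined by the functions $\beta_i,\beta_{i+1}$;
- the average of $u_i$ over $Q_{\{i,i+1\}}(A)$ is a number $\bar u(\tau)$ depending only on the type $\tau$ of the ridge.

The next proof conditions on faces, in the spirit of the pinning arguments of [ALO].

**Proposition 3.3.** *Local sums satisfy $\operatorname{Var}U=o(n^2)$ as $n\to\infty$, uniformly in $Q$ and $B$.*

*Proof.* **Step 1: reduction.** Let $N_\tau$ be the number of ridges $A_{\{i,i+1\}}$ of type $\tau$. Divide the pairs $\{i,i+1\}$ into at most five classes of disjoint, nonadjacent pairs. Let $J$ be the union of one class. By Lemma 2.1, the corresponding $u_i$ are independent on each set $Q_J(A)$. Hence
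$$\Big\|U-\sum_\tau\bar u(\tau)N_\tau\Big\|_{L^2}=O(\sqrt n).\tag{2}$$

Let $g^\pm$ count the boundary walls of each sign, and put $g=g^++g^-$. All three have variance at most $4n$ by Lemma 3.1.

Apply (2) to the local sums $2g^\pm$. Up to $O(\sqrt n)$, this expresses $N_\tau$ for each one-facet type as a linear combination of $g^\pm$ and the counts of two-facet types. Also $\sum_\tau N_\tau=n$. So it suffices to treat a two-facet type $\tau$.

For a boundary wall $i$, let $\chi_i$ be the number of $i'\in\{i-1,i+1\}$ for which $A_{\{i,i'\}}$ has type $\tau$. Put $T=\sum\chi_i$. By (2), $T$ is a fixed positive multiple of $N_\tau$, up to $O(\sqrt n)$. We must show that $f=T/2n\in[0,1]$ has variance $o(1)$.

Along a subsequence we may assume $\mathbb Eg/n\to\gamma$. Since $T\le2g$, we may also assume $\gamma>0$.

**Step 2: conditioning on faces.** Fix $r$. For a tuple $\mathbf F=(F_1,\dots,F_r)$ of distinct facets, let $\lambda_{\mathbf F}$ be the probability that $A$ has a wall on each $F_j$. Suppose $\lambda_{\mathbf F}>0$, and put $G=\bigcap F_j$.

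By (A3), the $f_{F_j}$ are simple roots for the system of roots vanishing on $G$. So each alcove of $G$ lies in exactly one alcove of $Q$, and that alcove has walls on all the $F_j$. Conditioning on $\mathbf F$ therefore amounts to choosing a uniform alcove of $G$. Conditioning on a further facet $F$ amounts to requiring a wall on the facet $G\cap F$ of $G$, and distinct $F$ give distinct facets.

By (A4) we may apply (1) in these faces, adding one facet at a time. This gives
$$\sum_{\mathbf F}\lambda_{\mathbf F}\,\big|\mathbb E[f\mid\mathbf F]-\mathbb Ef\big|\le2r\,n^{r-1/2}.\tag{3}$$

Given $\mathbf F$, let $i_j$ be the wall of $A$ on $F_j$, and put $X=\sum_j\chi_{i_j}$. Every ridge of type $\tau$ lies in a codimension-two face of $Q$. That face determines the type, and we say it has type $\tau$ as well.

Call a facet of $G$ *marked* if it equals $G\cap R$, where $R$ is a face of type $\tau$ contained in some $F_j$. Let $X'$ count the walls of $A\cap G$ on marked facets. By (A3), the label of such a wall is adjacent to some $i_j$, so $X'\le2r$. Lemma 3.1, applied in $G$, gives
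$$\operatorname{Var}(X'\mid\mathbf F)\le4\,\mathbb E[X'\mid\mathbf F]\le8r.$$
Again by (A3), $X'=X$ whenever the $i_j$ are at mutual distance at least $3$. For each alcove, only $O_r(n^{r-1})$ tuples violate this condition.

**Step 3: double counting.** Summing over ordered tuples of boundary walls,
$$\sum_{\mathbf F}\lambda_{\mathbf F}\,\mathbb E\big[(f-\mathbb Ef)X\mid\mathbf F\big]=\mathbb E\big[(f-\mathbb Ef)\,rT(g-1)\cdots(g-r+1)\big].$$
Since $g/n\to\gamma$ in probability, the right side is $n^r\big(2r\gamma^{r-1}\operatorname{Var}f+o(1)\big)$.

On the left, replace $X$ by $X'$. Then use (3) to replace $\mathbb Ef$ by $\mathbb E[f\mid\mathbf F]$. Both changes cost $o(n^r)$. What remains is
$$\sum_{\mathbf F}\lambda_{\mathbf F}\operatorname{Cov}(f,X'\mid\mathbf F)\le\sqrt{8r}\sum_{\mathbf F}\lambda_{\mathbf F}=n^r\big(\sqrt{8r}\,\gamma^r+o(1)\big).$$
Thus $\limsup\operatorname{Var}f\le\sqrt{2/r}$, and $r$ is arbitrary. ∎

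## 4. Moving the facets

Write $Z(t)$ for $Z(a)$ with $a_F=-t\epsilon_F$. Put $c_i=\epsilon_i$ if wall $i$ is a boundary wall, and $c_i=0$ otherwise. Let $Y=\sum c_i$. Pairing alcoves across interior walls shows that $\mathbb EY=\mathbb E\Sigma$.

**Lemma 4.1.** *There are an absolute constant $t_0>0$ and local sums $U_0,U_+,U_-$ such that, for $|t|\le t_0$ and $\sigma=\operatorname{sgn}t$,*
$$\mathbb E\,e^{t\Sigma}=e^{O(n|t|^3)}\,\mathbb E\,e^{tY+t^2U_0},\qquad Z(t)=e^{O(n|t|^3)}\,\mathbb E\,e^{tY+t^2U_\sigma}.$$
*The implied constants are absolute.*

*Proof.* **The first formula.** For a proper arc $C$, let $c_C(A)$ be the average of $\prod_{i\in C}\epsilon_i$ over $Q_C(A)$. This agrees with $c_i$ when $C=\{i\}$. Expanding the product and using Lemma 2.1,
$$\mathbb E\prod_i(1+t\epsilon_i)=\mathbb E\sum_{J\subsetneq I}\prod_Ct^{|C|}c_C+O(|t|^n).$$
By Lemma 2.2, the inner sum has logarithm
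$$tY+t^2\sum_i\Big(c_{i,i+1}-c_ic_{i+1}-\tfrac14(c_i^2+c_{i+1}^2)\Big)+O(n|t|^3).$$

We check that $c_{i,i+1}$ depends only on the type. Among the six alcoves around a ridge, $\epsilon_i\epsilon_{i+1}=1$ on exactly two opposite ones. So $c_{i,i+1}=-1/3$ when six or three of them lie in $Q$. When two do, (A2) gives $0$ for equal facet signs and $-1$ for opposite signs. When one does, $c_{i,i+1}$ is the product of the two signs.

Hence the coefficient of $t^2$ is a local sum. The formula now follows from $e^{t\Sigma}=(\cosh t)^n\prod_i(1+\epsilon_i\tanh t)$.

**The second formula.** Sort the points of $\{x_0>0\}$ by the alcove $A'$ whose cone contains them, and by the set $J=\{i:\beta_i^{A'}<|t|\}$. First take $J\ne I$.

Suppose a generic point satisfies all the shifted inequalities. If $f_F\le0$ on $A'$, then $-f_F$ is a sum of coordinates and is at most $|t|$ at the point. So $f_F$ vanishes on $A'_J$. It follows that $A'_J\subset Q$.

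Conversely, suppose $A'_J\subset Q$ and $F$ does not contain $A'_J$. Then $f_F$ is a sum of coordinates involving some $i\notin J$. So $f_F\ge|t|$, and its shifted inequality holds automatically.

The contribution of a face $A_J$, with $A\in Q$, therefore factors as $e^{-|t|(n-|J|)}\prod_Cv_C$. To describe $v_C$, consider the $|C|$-dimensional space with coordinates $\beta_i^A$, $i\in C$. It carries a finite root system of type $A$. Let $\|p\|$ be the sum of the coordinates of $p$ in its own chamber. This is the largest value of a root at $p$, so it is a norm. Then $v_C$ is the integral of $e^{-\|p\|}$ over the points $p$ such that:

- all coordinates of $p$ in its own chamber are less than $|t|$;
- $f_F(p)\ge-t\epsilon_F$ for all facets $F\supset A_C$.

Share this contribution equally among the alcoves of $Q_J(A)$. By Lemma 2.1, the terms with $J\neq I$ contribute
$$e^{-n|t|}\,\mathbb E\sum_{J\subsetneq I}\prod_Cw_C\quad\text{to }Z(t),\qquad\text{where }w_C=\frac{e^{|t||C|}\,v_C}{|Q_C(A)|}.$$

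To bound $w_C$, put $j=|C|$ and translate the region of integration by the point with $\beta_i^A=|t|$ for all $i\in C$. The translate satisfies $f_F\ge0$ and $\|p\|\le2j|t|$. Its volume is therefore at most $|Q_C(A)|(2j|t|)^j/j!$. This gives $w_C\le(6|t|)^j$ for small $t$. The same translation, with all $n$ coordinates, bounds the contribution of $J=I$ by $(6|t|)^n$.

Direct integration gives $w_i=(1+\sigma c_i)(e^{|t|}-1)$. By scaling, $w_{i,i+1}=b_it^2+O(|t|^3)$, where $b_i$ depends only on $\sigma$ and the type of the ridge. Lemma 2.2 now gives the formula, with
$$U_\sigma=\sum_i\Big(b_i-\tfrac12(\sigma c_i+c_i^2)-(1+\sigma c_i)(1+\sigma c_{i+1})\Big).$$
Splitting each one-index term equally between its two ridges shows that this is a local sum.

In both formulas the main term is at least $e^{-O(n|t|)}$. So the additive error $O((6|t|)^n)$ is absorbed by the factor $e^{O(n|t|^3)}$. ∎

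A *limit law* is a weak limit of the distributions of $\xi$ along a sequence of pairs $(Q,B)$ with $n\to\infty$.

**Proposition 4.2.** *There are absolute constants $C_0,v>0$ with the following properties.*

1. *$\mathbb E\,e^{\theta\xi}\le e^{C_0\theta^2}$ for every pair $(Q,B)$ and every $\theta\in\mathbb R$.*
2. *For every limit law, $\psi(\theta)=\log\mathbb E\,e^{\theta\xi}$ satisfies $\psi'(0)=0$ and $\psi''\le v^2$ on all of $\mathbb R$.*

*Proof.* Lemma 4.1 gives $Z'(0)=\mathbb EY$, so $Z(t)\le e^{t\mathbb EY}$ by log-concavity. Local sums are $O(n)$. Hence, for $|t|\le t_0$,
$$\mathbb E\,e^{t(Y-\mathbb EY)}\le e^{O(nt^2)},\qquad \mathbb E\,e^{t(\Sigma-\mathbb E\Sigma)}\le e^{O(nt^2)}.\tag{4}$$
For $|t|>t_0$ these bounds follow from $|Y|,|\Sigma|\le n$. This proves part 1. In particular, the laws of $\xi$ are tight, and their Laplace transforms converge whenever they converge weakly.

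Fix $\theta$ and put $t=\theta/(2\sqrt n)$. For a local sum $U$, the variable $t^2(U-\mathbb EU)$ is bounded, and it tends to $0$ in probability by Proposition 3.3. The variable $e^{t(Y-\mathbb EY)}$ has mean at least $1$ and, by (4), bounded $L^2$ norm. So we may replace each local sum in Lemma 4.1 by its mean. We obtain
$$\log\mathbb E\,e^{\theta\xi}=\big(\log Z(t)-t\,\mathbb EY\big)+u_\sigma\theta^2+o(1),\qquad u_\pm=\frac{\mathbb E(U_0-U_\pm)}{4n}.\tag{5}$$

Choose an absolute $v$ with $|u_\pm|\le v^2/2$. The bracket in (5) is concave in $\theta$, and so is $(u_\sigma-v^2/2)\theta^2$. Thus $\psi(\theta)-v^2\theta^2/2$ is a pointwise limit of concave functions. ∎

## 5. Bisection

Proposition 4.2 only sees events whose probability is bounded below. To reach the tails we cut $Q$ repeatedly, as in the localization method of Lovász and Simonovits [LS]. The pieces need not contain $B$, which is why we allowed an arbitrary base.

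The next lemma adapts Kahn and Linial's argument for posets [KL].

**Lemma 5.1.** *If $|Q|\ge2$, some hyperplane of the arrangement cuts $Q$ into two alcoved polytopes, each with at least $|Q|/8$ alcoves.*

*Proof.* Let $c$ be the centroid of $Q$, and choose an alcove $A\in Q$ containing it. The numbers $\beta_i^A(c)$ are nonnegative and sum to $1$.

If wall $i$ is a boundary wall, then on the vertices of any alcove of $Q$ the function $\beta_i^A$ takes nonnegative integer values, not all zero. So $\beta_i^A(c)\ge1/n$. Since $Q\ne A$, some non-boundary wall therefore has a coordinate $\beta$ with $0\le\beta(c)\le1/n$. Its minimum on $Q$ is a negative integer.

By Grünbaum's inequality, $\{\beta\ge0\}$ and $\{\beta\le\beta(c)\}$ each contain at least $1/e$ of $Q$. By Brunn–Minkowski, $\{\beta\le0\}$ then contains at least $(1+1/n)^{-d}/e\ge e^{-2}>1/8$ of $Q$. ∎

Put $D=6v$.

**Lemma 5.2.** *For every $\alpha\in(0,1)$ there are $\eta\in(0,1/16)$ and $n_0$ with the following property. If $n\ge n_0$ and $\eta\le\mathbb P(\xi\ge x)\le8\eta$, then*
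$$\mathbb P(\xi\ge x+D)\le\alpha\,\mathbb P(\xi\ge x).$$
*The same holds for $-\xi$.*

*Proof.* Let $\theta_0=v^{-1}\log(3/\alpha)$ and $\eta=\frac1{32}e^{-5v\theta_0-v^2\theta_0^2}$. Suppose there are counterexamples with $n\to\infty$. Their values of $x$ are bounded by tightness. Passing to a subsequence gives a limit law and a number $x$ with
$$\mathbb P(\xi>x)\le8\eta,\qquad\mathbb P(\xi\ge x+6v)\ge\alpha\eta .$$

This law has mass on both sides of $x+3v$, so $\psi'(\theta)=x+3v$ for some $\theta$. The law reweighted by $W=e^{\theta(\xi-x)}$ has this mean, and its variance is $\psi''(\theta)\le v^2$. Let $E$ be the event $x+v<\xi<x+5v$. Chebyshev's inequality gives
$$\mathbb E[W;E]\ge\tfrac34\,\mathbb EW.$$

If $\theta<0$, this implies $8\eta\ge\frac34(1-8\eta)$, which is false. So $\theta\ge0$, and
$$8\eta\,e^{5v\theta}\ \ge\ \mathbb E[W;E]\ \ge\ 3\,\mathbb E[W;E^c]\ \ge\ 3\alpha\eta\,e^{6v\theta}.$$
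Hence $\theta\le\theta_0$, and $x\le\psi'(\theta)\le v^2\theta_0$. By Jensen's inequality, $\mathbb EW\ge e^{-\theta x}\ge e^{-v^2\theta_0^2}$. Therefore $8\eta e^{5v\theta_0}\ge\frac34e^{-v^2\theta_0^2}$, contrary to the choice of $\eta$. The argument for $-\xi$ is identical. ∎

*Proof of Theorem 1.2.* We may assume $\alpha<1$. Fix $B\in P$. By Proposition 4.2(1), choose $K$ so that $\mathbb P(\operatorname{des}\ge x)<\eta$ whenever $x\ge\mu+K\sqrt n$. Enlarging $K$ makes the statement trivial for $n<n_0$.

Starting from $P$, use Lemma 5.1 to cut every piece in which the proportion of alcoves with $\operatorname{des}\ge x$ is positive but less than $\eta$. Such a piece has at least two alcoves, and the process terminates.

A cut multiplies the proportion by at most $8$. So in every final piece the proportion is $0$ or lies in $[\eta,8\eta]$. By Lemma 5.2, every final piece $Q$ satisfies
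$$\#\{A\in Q:\operatorname{des}A\ge x+D\sqrt n\}\le\alpha\,\#\{A\in Q:\operatorname{des}A\ge x\}.$$
Summing over the pieces proves the first inequality. The second is proved in the same way. ∎

## 6. Proof of the main theorem

From now on $B\in P$, and constants may depend on $\delta$. We first show that the ratios $\rho_k=h_{k+1}/h_k$ cannot fall quickly.

**Lemma 6.1.** *For each $\delta\in(0,1)$ there is $c>0$ such that, for large $d$, we can write*
$$h^*(z)=\sum_\pi\omega_\pi\,z^{a_\pi}(1+z)^{b_\pi},\qquad\omega_\pi>0,\quad b_\pi\le n,$$
*with the following property. For $\delta d\le k\le s$, the terms with $k-a_\pi<cd$ contribute at most $e^{-cd}h_k$ to $h_k$.*

*Proof.* Let $L=\lceil8/\delta\rceil$. Divide $I$ into $m=\lfloor n/L\rfloor$ blocks of $L$ consecutive labels and a remainder. Let $C_j$ be block $j$ without its two ends, and put $J=\bigcup C_j$.

By Lemma 2.1, the descent polynomial of each class $P_J(A)$ is a monomial times $\prod_jR_j(z)$. Here $R_j$ records the descents in block $j$. Its coefficients are nonnegative integers with sum at most $L!$.

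If $z^i$ occurs in $R_j$ and $i\ge3$, then $z^{i-1}$ occurs too. To see this, keep crossing descent walls labeled in $C_j$. Each crossing moves closer to $B$, stays in $P$, and changes the number of descents by at most $1$. At the end, at most two descents remain in the block.

Write $R_j$ as the sum of the binomials $\frac12z^{i-1}(1+z)$, over all $i\ge3$ for which $z^i$ occurs, plus monomials with nonnegative coefficients. Multiplying out and summing over the classes gives the decomposition.

Now choose a term $\pi$ in proportion to its contribution to $h_k$. Equivalently, choose a uniform alcove with $k$ descents. Then, independently in each block, attribute its monomial to a summand of $R_j$, in proportion to the coefficients. The number $k-a_\pi$ counts the blocks attributed to the upper term of a binomial.

A block with at least three descents is attributed this way with probability at least $1/(2\cdot L!)$. There are at least $(k-2m-L)/L\ge\delta d/(2L)$ such blocks. Chernoff's bound finishes the proof. ∎

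**Lemma 6.2.** *For each $\delta\in(0,1)$ there is $\kappa>0$ such that, for large $d$,*
$$\rho_{k-1}\le\rho_k+\kappa/d\qquad(\delta d\le k\le s).$$

*Proof.* Choose $\pi$ in proportion to its contribution to $h_k$. Put $X=k-a_\pi$ and $X'=b_\pi-X$, and let $E$ be the event $X\ge cd$. Comparing adjacent binomial coefficients, and using Cauchy–Schwarz,
$$\rho_k\ge\mathbb E\frac{X'}{X+1},\qquad\frac1{\rho_{k-1}}\ge\mathbb E\frac X{X'+1}\ge\frac{\mathbb P(E)^2}{\mathbb E[(X'+1)/X;\,E]}.$$
On $E$, the quotient $(X'+1)/X$ is $O(1)$ and equals $X'/(X+1)+O(1/d)$. Since $\mathbb P(E)\ge1-e^{-cd}$, the claim follows. ∎

*Proof of Theorem 1.1.* **Part 1.** Take $\kappa$ from Lemma 6.2 for $\delta/2$. Put $\ell=\lceil D\sqrt n\rceil$ and $q=e^{-3\kappa D^2}$, and take $K$ from Theorem 1.2 for $\alpha=q/3$.

Suppose $\delta d\le k\le s$, $k\ge\mu+K\sqrt n$ and $\rho_k\ge1$. By Lemma 6.2 and induction, $\rho_{k+j}\ge1-2\kappa\ell/d$ for $0\le j\le2\ell$. For large $d$, this gives $h_{i+\ell}\ge qh_i$ for $k\le i<k+\ell$. Therefore
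$$\sum_{i\ge k+\ell}h_i\ \ge\ \frac q{1+q}\sum_{i\ge k}h_i,$$
contradicting Theorem 1.2.

Similarly, suppose $\delta d\le k\le\mu-K\sqrt n$ and $\rho_k\le1$. Then $\rho_{k-j}\le1+2\kappa\ell/d$ for $0\le j\le2\ell$. So $h_{i-\ell}\ge qh_i$ for $k-\ell<i\le k$, contradicting the second inequality of Theorem 1.2.

**Part 2.** If $\mu<\delta d/2$, then for large $d$ the entries under consideration decrease by part 1, and parts 2 and 3 follow. So assume $\mu\ge\delta d/2$, and apply Lemma 6.1 with $\delta/4$.

By Proposition 4.2(1), $\mathbb P(\operatorname{des}<\delta d/4)$ is exponentially small in $d$. Hence the terms with $b_\pi<cd$ carry an exponentially small fraction of $h^*(1)$. For some $c'>0$ it follows that
$$|\mathbb E\,e^{iy\xi}|\le2e^{-c'y^2}\qquad(|y|\le\pi\sqrt n).\tag{6}$$

Define the entire function
$$H(x)=\frac1{2\pi}\int_{-\pi\sqrt n}^{\pi\sqrt n}e^{-iyx}\,\mathbb E\,e^{iy\xi}\,dy .$$
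It is real on $\mathbb R$, and Fourier inversion gives $H\big((k-\mu)/\sqrt n\big)=\sqrt n\,h_k/h^*(1)$.

Consider a sequence of such polytopes with $d\to\infty$, and pass to a subsequence with a limit law. By (6), this law has an entire density $\varphi$, and $H\to\varphi$ locally uniformly on $\mathbb C$. Hence
$$\sqrt n\,\big(H(x+n^{-1/2})-H(x)\big)\longrightarrow\varphi'(x)\tag{7}$$
locally uniformly.

Since $\varphi'\not\equiv0$, Hurwitz's theorem bounds the number of zeros of the left side in $[-K-1,K+1]$. Each sign change of $h_{k+1}-h_k$ in the window gives such a zero. So the number of sign changes cannot tend to infinity along any sequence. Together with part 1, this proves part 2.

**Part 3.** By (6), $H$ is uniformly bounded on $\mathbb R$, so every $h_k$ is $O(h^*(1)/\sqrt d)$.

Choose $\pi$ in proportion to its contribution to $h^*(1)$. Its center $a_\pi+b_\pi/2$ has mean $\mu$ and variance at most $\operatorname{Var}(\operatorname{des})=O(d)$. So with probability at least $1/2$, the center is $\mu+O(\sqrt d)$ and $b_\pi\ge cd$.

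By Stirling's formula, $h_j\ge c''h^*(1)/\sqrt d$ throughout the window, for some $c''>0$. This proves part 3 when $j$ lies in the window. For other $j$ it follows from part 1. ∎

## 7. Order polytopes

Let $\Pi$ be a poset on $\{1,\dots,d\}$. Setting $x_n=0$ makes its order polytope alcoved. The number $h_k$ counts the linear extensions with $k$ descents under a natural labeling [Sta]. Let $\ell_{\max}$ and $\ell_{\min}$ be the largest and smallest sizes of a maximal chain. Then $s=d-\ell_{\max}$.

Reiner and Welker [RW] proved unimodality when $\ell_{\max}=\ell_{\min}$. In the range $k\ge\delta d$, we can allow a difference of order $\sqrt d$.

**Theorem 7.1.** *For every $\delta\in(0,1)$ there is $c>0$ with the following property. If $P$ is alcoved, $d\ge1/c$ and $2\mu-s\le c\sqrt d$, then $(h_k)_{k\ge\delta d}$ is unimodal. For an order polytope, the last hypothesis holds whenever $\ell_{\max}-\ell_{\min}\le c\sqrt d$.*

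*Proof.* Suppose there are counterexamples with $d\to\infty$ and $2\mu-s\le o(\sqrt d)$. By Theorem 1.1(1) we may assume $\mu\ge\delta d/2$. Pass to a subsequence with a limit law.

Since $B\in P$, every facet has sign $-1$, and $\mathbb EY=2\mu-n$. By Ehrhart reciprocity, the cone over $P$ has an interior lattice point $p$ with $x_0(p)=n-s$. Then $f_F(p)\ge1$ for all $F$. For $t\ge0$, the region defining $Z(t)$ therefore contains the cone translated by $tp$. So
$$-t(2\mu-s)\le\log Z(t)-t\,\mathbb EY\le0 .$$

By (5), $\psi(\theta)$ is a multiple of $\theta^2$ for $\theta\ge0$, and hence for all $\theta$ by analyticity. The limit law has a density, so it is a nondegenerate Gaussian. Thus $\varphi'$ has a single, simple zero. By (7) and Hurwitz's theorem, $h_{k+1}-h_k$ eventually changes sign at most once in the window, from positive to negative. With Theorem 1.1(1), this gives unimodality, a contradiction.

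For the last statement, let $p$ lie in the cone and put $a_F=f_F(p)$. Then $Z(ta)=e^{-tx_0(p)}$ for $t\ge0$. Differentiating as in Lemma 3.1 gives the identity of linear forms
$$\sum_F\lambda_Ff_F=x_0 .$$

For an order polytope, the $f_F$ are the differences along the cover relations of $\Pi\cup\{\hat0,\hat1\}$, where $\hat0$ has coordinate $0$ and $\hat1$ has coordinate $x_0$. Evaluate the identity at the point that assigns to each element the length of a shortest saturated chain from $\hat0$. There $f_F\le1$ and $x_0=\ell_{\min}+1$. Hence
$$n-2\mu=\sum_F\lambda_F\ge\ell_{\min}+1,$$
which says that $2\mu-s\le\ell_{\max}-\ell_{\min}$. ∎
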